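\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\OO{\mathrm{O}}
\def\St{\mathrm{St}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\begin{document}

\title[Howe duality for higher theta lifts]
{Howe duality for the higher theta lifts\\ of tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F27, Secondary 22E50}

\begin{abstract}
We prove Howe duality in every homological degree for the tempered
representations of $p$-adic symplectic-orthogonal, metaplectic-orthogonal
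and unitary dual pairs. An irreducible tempered representation has at most
one nonzero higher theta lift to a given space, and this lift has a unique
irreducible quotient. We determine when the lift is nonzero and when it is
irreducible, and we give a formula for its degree. We also show that Howe
duality in higher degrees is false for nontempered representations.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fix a nonarchimedean local field $F$ of characteristic $0$, a field $E$ of
degree at most $2$ over $F$, and a sign $\epsilon$. Put
$\epsilon_0=\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise. An
$n$-dimensional $-\epsilon$-Hermitian space $W$ and an $m$-dimensional
$\epsilon$-Hermitian space $V$ give a dual pair $G(W)\times H(V)$ with Weil
representation $\omega$. The two members are the isometry groups, except
that a symplectic group paired with an odd orthogonal group is replaced by
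its metaplectic cover. The additive character and the splitting characters
$\chi_V,\chi_W$ are fixed as in \cite[\S 3]{gi}. We call
\[ l=n+\epsilon_0-m \]
the \emph{level} of the lifting from $W$ to $V$.

Following Adams, Prasad and Savin \cite{aps}, one attaches to an irreducible
representation $\pi$ of $G(W)$ its \emph{higher theta lifts}
\[ \Theta_i(\pi)=H_i(G(W),\omega\otimes\pi^\vee),\qquad i\ge 0. \]
They are representations of $H(V)$ of finite length, and
$\Theta_i(\pi)^\vee$ is the smooth part of $\Ext^i_{G(W)}(\omega,\pi)$. Let
$\theta_i(\pi)$ be the maximal semisimple quotient of $\Theta_i(\pi)$. For
$i=0$ these are the usual big and small theta lifts. The assertions of Howe's
conjecture make sense for every $i$.

\vskip 5pt
\noindent\underline{{\bf Howe duality in degree $i$}}
\vskip 5pt
\noindent (a) A nonzero $\theta_i(\pi)$ is irreducible.
\vskip 3pt
\noindent (b) A nonzero $\theta_i(\pi)$ determines $\pi$.
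\vskip 8pt

Gan and Takeda \cite[Theorem 1.2]{gt1} proved this for $i=0$ and tempered
representations, in any residual characteristic. In degree zero, the
following is now known.

\begin{theorem}\label{T:known}
(i) Howe duality holds in degree $0$ for all irreducible representations.

(ii) For a symplectic-even-orthogonal pair and $\pi$ tempered, a nonzero
$\Theta_0(\pi)$ is irreducible, unless $l>0$ and $\chi_V\otimes S_l$ has odd
multiplicity at least $3$ in the $L$-parameter of $\pi$. In that case it has
length two.
\end{theorem}

Part (i) is due to Waldspurger \cite{w90} in odd residual characteristic and
to Gan and Takeda \cite{gt2} in general. Part (ii) is due to Hanzer
\cite{h2,h3}. We shall use (i) but not (ii). Our main result extends
\cite[Theorem 1.2]{gt1} to all degrees.

\begin{theorem}\label{T:main}
Let $\pi$ and $\pi'$ be irreducible tempered representations of $G(W)$.
\begin{enumerate}[(i)]
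\item There is at most one $i$ with $\Theta_i(\pi)\ne0$.
\item For every $i$, the representation $\theta_i(\pi)$ is zero or irreducible.
\item If $\theta_i(\pi)\cong\theta_i(\pi')\neq0$, then $\pi\cong\pi'$.
\end{enumerate}
If $l\ge-1$, all the $\Theta_i(\pi)$ are tempered.
\end{theorem}

To say which lifts are nonzero, we need the \emph{companion} $V'$ of $V$. If
$V$ is not symplectic, $V'$ is the other space of the same dimension (and the
same discriminant, if $E=F$). Lifts to a space which does not exist are
declared to be zero. If $V$ is symplectic, then $V'=V$, but $\omega$ is
twisted by the determinant of $\OO(W)$. We write $\cV$ for the Witt tower of
$V$, and $\cV'$ for the companion tower. The towers $\cW$ and $\cW'$ are
defined likewise.

Let $\tau\rtimes\pi$ denote normalized parabolic induction from
$\tau\chi_V\otimes\pi$, and let $\St_j$ be the Steinberg representation of
$\GL_j=\GL_j(E)$. An irreducible tempered $\pi$ is a summand of
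$\delta_1\times\cdots\times\delta_r\rtimes\pi_0$, where $\pi_0$ and the
$\delta_i$ are unitary discrete series. Suppose that $l\geq1$ and that exactly
$k$ of the $\delta_i$ are equal to $\St_l$. Set
\[ \mu(\pi)=\begin{cases}2k&\text{if $\St_l\rtimes\pi_0$ is reducible,}\\
2k+1&\text{otherwise.}\end{cases} \]
This integer takes the place of the multiplicity in Theorem \ref{T:known}(ii).

\begin{theorem}\label{T:structure}
Let $\pi$ be irreducible and tempered. If $l\le0$, then $\Theta_i(\pi)=0$ for
$i>0$, and $\Theta_0(\pi)$ is zero or irreducible. If $l\ge1$, the following hold.
\begin{enumerate}[(i)]
\item If $\mu(\pi)=0$, all the $\Theta_i(\pi)$ vanish, on $V$ and on $V'$.
\item If $\mu(\pi)$ is odd, some $\Theta_i(\pi)$ is nonzero on exactly one of
$V$ and $V'$. It is irreducible if $\mu(\pi)=1$. Otherwise it is a nonsplit
extension of two inequivalent irreducible representations.
\item If $\mu(\pi)$ is even and positive, some $\Theta_i(\pi)$ is nonzero on
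each of $V$ and $V'$, and both lifts are irreducible.
\end{enumerate}
\end{theorem}

For $j\ge0$ with $j\equiv l \pmod 2$, put $\eta_j^{\cV}(\pi_0)=1$ if $\pi_0$
has a nonzero lift of level $j$ to $\cV$ in some degree. Put
$\eta_j^{\cV}(\pi_0)=-1$ if it has one to $\cV'$, and $\eta_j^{\cV}(\pi_0)=0$
otherwise. This is unambiguous by Theorem \ref{T:structure} and, for $j=0$, by
the usual dichotomy. The value $0$ occurs exactly when $j\geq 1$ and
$\St_j\rtimes\pi_0$ is reducible. Set
\[ h_l^{\cV}(\pi_0)=\frac12\sum_{|j|<l,\ j\equiv l\ (2)}
\bigl(1-\eta_{|j|}^{\cV}(\pi_0)\bigr). \]

\begin{theorem}\label{T:degree}
Let $l\ge1$, let $\pi$ be irreducible and tempered, and suppose that
$\Theta_d(\pi)\ne0$ on $V$. If $\mu(\pi)$ is odd, then $d=h_l^{\cV}(\pi_0)$.
If $\mu(\pi)$ is even, then $d$ is $h_l^{\cV}(\pi_0)$ or
$h_l^{\cV}(\pi_0)+1$, and the degree $d'$ of the lift to $V'$ satisfies
\[ d+d'=l. \]
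\end{theorem}

In view of Theorem \ref{T:known}(i), one would like to remove the word
``tempered'' from Theorem \ref{T:main}. This is impossible.

\begin{theorem}\label{T:false}
Each of the statements (i), (ii) and (iii) of Theorem \ref{T:main} fails for
some nontempered irreducible representations. In particular, there is an
irreducible representation $\pi$ of $\Sp_{16}$ such that some $\theta_i(\pi)$
on the split group $\OO_6$ is reducible.
\end{theorem}

Here is how these results relate to earlier work.

\begin{enumerate}[$\bullet$]
\item Atobe and Gan \cite{ag} computed $\theta_0(\pi)$ for tempered $\pi$ in
terms of $L$-parameters, and Baki\'c and Hanzer \cite{bh} treated all $\pi$.
In \cite{ag}, a nonzero lift of level $l>0$ requires a whole chain
$S_l,S_{l-2},\dots$ in the parameter, with prescribed signs. Theorems
\ref{T:structure} and \ref{T:degree} show that, once all degrees are allowed,
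the lower members of the chain govern the degree of the lift rather than its
existence. We use neither the Langlands correspondence nor the classification
of discrete series.

\item Chen and Zou \cite{cz} proved the vanishing of $\Theta_i(\pi)$ for
$i>0$, and (for $l\neq-3$) the irreducibility of a nonzero $\Theta_0(\pi)$,
when the cuspidal support of $\pi$ avoids $\chi_V|\cdot|^{\pm(l-1)/2}$. We
borrow their dimension shifting argument. The case $l\le0$ of our theorems
overlaps with \cite{cz} and \cite{h2}. The main new content is the case $l>0$.

\item For dual pairs of type II, Droschl \cite{d} has computed the higher
lifts of ladder representations. These can occupy more than one degree.

\item Theorem \ref{T:main}(i) has the form of the Borel--Weil--Bott theorem. A
similar phenomenon in classical invariant theory was found by Sam, Snowden
and Weyman \cite{ssw}.

\item Our tools are the two filtrations used in \cite{gt1}, which come from
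\cite{k86} and \cite{kr05}, and the exact sequence behind the conservation
relation \cite{kr05,sz}. We apply them in the derived category. There the
exact sequence becomes an anticommutation relation between theta functors
(Lemma \ref{L:double}).
\end{enumerate}

The paper \cite{gt1} also allows fields of odd characteristic. We assume
characteristic $0$ because some results that we quote, notably those on
degenerate principal series and $R$-groups, are established in that setting.

\section{\bf Special Case of Theorem \ref{T:main}}

In this section we set up the tools and treat the case $l\le0$. Everything we
say also holds with the roles of $W$ and $V$ exchanged.

\vskip 5pt
\noindent{\bf \underline{Notation}.}
Let $\nu=|\det|_E$. Let $r_t$ be the normalized Jacquet functor for the
stabilizer of a $t$-dimensional isotropic subspace. The twist by $\chi_V$ (by
$\chi_W$ on $H(V)$, and by the usual genuine character in the metaplectic
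case) is built into $\rtimes$ and removed from $r_t$. The subgroup $\GL_1$ of
the split $\OO_2$ counts as a proper parabolic subgroup, so that this group
has no discrete series. For real $x$, let $J_x\pi$ be the generalized
$\nu^x$-eigenspace of $\GL_1$ in $r_1\pi$, viewed as a representation of the
smaller classical group.

Complexes are graded homologically, and $X[d]$ is $X$ placed in degree $d$. A
\emph{factor} of a complex is an irreducible subquotient of its homology. The
\emph{length} of a complex is the total length of its homology.

The \emph{exponent} of an irreducible representation $\tau$ of $\GL_t$ is the
real number $e$ for which $\tau\nu^{-e}$ has unitary central character. By
Casselman's criterion, an irreducible $\pi$ is tempered (resp.\ discrete) if
and only if all exponents in $r_t\pi$, for all $t\ge1$, are $\ge0$ (resp.\
$>0$). If $\pi$ is tempered of finite length, the summand $r_t^0\pi$ of
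exponent zero is again tempered. For a unitary discrete series $\delta$, with
conjugate dual $\delta^*$, the geometric lemma gives
\begin{equation}\label{E:geom}
\sum_t[r_t^0(\delta\rtimes\pi)]
=(\delta\otimes1+\delta^*\otimes1+1\otimes\delta)\rtimes\sum_t[r_t^0\pi].
\end{equation}

The functor $\pi\mapsto\pi^\dagger=(\pi^{MVW})^\vee$ is an exact duality which
fixes every irreducible representation; see \cite{mvw} and \cite[\S 2]{ag}.
Hence $\Ext^i(\pi,\pi')\cong\Ext^i(\pi',\pi)$ for irreducible $\pi$ and
$\pi'$. The Euler form
\[ \langle X,Y\rangle=\sum_i(-1)^i\dim\Ext^i(X,Y) \]
on the Grothendieck group is therefore symmetric. We write $X\equiv Y$ if
$X-Y$ lies in its radical. Properly induced representations are $\equiv0$,
since a proper Levi subgroup has noncompact center. By the Langlands
classification, $X\equiv Y$ can thus be tested by pairing with irreducible
tempered representations.

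We shall use three known facts.

\begin{enumerate}[(A)]
\item For unitary discrete series $\delta_i$ and $\pi_0$, the representation
$\delta_1\times\cdots\times\delta_r\rtimes\pi_0$ is multiplicity free of
length $2^p$. Here $p$ is the number of inequivalent $\delta_i$ for which
$\delta_i\rtimes\pi_0$ is reducible. This is Goldberg's theorem on $R$-groups;
see \cite[\S 13]{mt}, and \cite{h1} for metaplectic groups. With
\eqref{E:geom}, it has the following consequence for any summand $\pi$. The
representation $\delta\rtimes\pi$ has length two if $\delta\rtimes\pi_0$ is
reducible and $\delta$ is not among the $\delta_i$, and it is irreducible
otherwise.

\item If $\sigma$ is discrete and $\pi$ is tempered of finite length, then
$\Ext^i(\sigma,\pi)$ and $\Ext^i(\pi,\sigma)$ vanish for $i>0$. For linear
groups with compact center this is due to Meyer \cite{me}. For metaplectic
groups one can argue in the manner of \cite{ch}, using Aubert's complex
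\cite{fp}. This is an exact sequence
$0\to\sigma\to I^1\to\cdots\to I^d\to\hat\sigma\to0$, where $d$ is the corank
of the cuspidal support, and each $I^j$ is a sum of representations
$\Ind_P r_P\sigma$ with $P$ proper. Second adjointness and Casselman's
criterion give $\Ext^*(I^j,\pi)=0$. So
$\Ext^i(\sigma,\pi)=\Ext^{i+d}(\hat\sigma,\pi)$, which vanishes for $i>0$
\cite{fp}. The other vanishing follows by applying $\dagger$.

\item For a connected semisimple group, the factors of the principal series
containing the trivial representation are the generalized Steinberg
representations. They are indexed by the sets $S$ of simple roots, with
$S=\emptyset$ giving the trivial representation. The homology of the factor
indexed by $S$ is $\CC[|S|]$ (Casselman; see \cite[Ch.~X]{bw}). It follows
that $H_*(\GL_b,\St_b)=\CC[b-1]\oplus\CC[b]$.
\end{enumerate}

\vskip 5pt
\noindent{\bf \underline{The derived theta functor}.}
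For $\pi$ of finite length on $G(W)$, put
\[ L_l\pi=L_l^{\cV}\pi=\omega\otimes^{\mathbb L}_{G(W)}\pi^{MVW}, \]
where $V$ is the member of $\cV$ at level $l$. This functor is covariant, and
$H_i(L_l\pi)=\Theta_i(\pi)$ for irreducible $\pi$. The lifting from $V$ back
to $W$ has level $-l$, and
\begin{equation}\label{E:adj}
\Ext^i_{H(V)}(L_l\pi,\sigma^\dagger)=\Ext^i_{G(W)}(L_{-l}\sigma,\pi^\dagger).
\end{equation}
Indeed, both sides are dual to
$H_i(G(W)\times H(V),\omega\otimes\pi^{MVW}\otimes\sigma^{MVW})$.

\begin{lemma}\label{L:kudla}
(i) The complex $r_tL_l\pi$ has a filtration with pieces
\[ \nu^{(l+b)/2}\times(1\otimes L_{l+2b})(r_{t-b}\pi),\qquad 0\le b\le t. \]
Here $\nu^{(l+b)/2}$ is a character of $\GL_b$, and the piece $b=0$ is the
subobject.

(ii) Let $\delta$ be an essentially square-integrable representation of
$\GL_t$. Then $L_l(\delta\rtimes\pi)=\delta\rtimes L_l\pi$, unless
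$\delta=\St_t\nu^{(l-t)/2}$. In that case $L_l(\delta\rtimes\pi)$ has a
filtration with pieces $\delta\rtimes L_l\pi$ and
\[ (\CC[b-1]\oplus\CC[b])\otimes
\bigl(\St_{t-b}\nu^{(l-t-b)/2}\rtimes L_{l-2b}\pi\bigr),\qquad 1\le b\le t. \]
\end{lemma}

\begin{proof}
By \cite{k86} (see \cite[Lemma C.2]{gi} or \cite[\S 5]{gt1}), the Jacquet
module $r_t\omega$ on the side of $V$ has a filtration whose pieces are
parabolically induced from
\[ \nu^{(l+b)/2}\otimes C_c^\infty(\GL_{t-b})\otimes
\omega_{V_{m-2t},W_{n-2t+2b}}, \]
with $b=0$ at the bottom. Here subscripts denote dimensions. Now use
$(\Ind_P^GA)\otimes_G^{\mathbb L}B=A\otimes_M^{\mathbb L}r_PB$, and the fact
that tensoring with the regular representation is the identity functor. This
gives (i).

For (ii), use the same filtration on the side of $W$, where $l$ is replaced by
$-l$. If the Jacquet module of $\delta$ to $\GL_b\times\GL_{t-b}$ is
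$\delta'\otimes\delta''$, then the $b$-th piece contributes
\[ H_*(\GL_b,\delta'\nu^{(b-l)/2})\otimes(\delta''\rtimes L_{l-2b}\pi). \]
For $b>0$, this homology is nonzero only if $\delta'=\St_b\nu^{(l-b)/2}$. That
happens exactly when the segment of $\delta$ has upper end $\nu^{(l-1)/2}$. Now
apply (C).
\end{proof}

Any irreducible $\pi$ embeds in a representation $I$ induced from a
supercuspidal one. Supercuspidal representations of $G(W)$ are projective, and
their big theta lifts have finite length \cite{k86}. So (ii) shows that $L_lI$
has finite length, and that it lies in degree $0$ if the cuspidal support
avoids $\nu^{\pm(l-1)/2}$. Descending induction on $i$ in the exact sequence
\[ H_{i+1}L_l(I/\pi)\to H_iL_l\pi\to H_iL_lI \]
gives the same two statements for $L_l\pi$, as in \cite{cz}. In particular
$L_l$ acts on Grothendieck groups. It respects $\equiv$ by \eqref{E:adj}, and
by (ii)
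\begin{equation}\label{E:euler}
[L_l(\delta\rtimes\pi)]=[\delta\rtimes L_l\pi].
\end{equation}

Part (i) with $t=1$ shows that $J_xL_l=L_lJ_x$ for $x\ne(l+1)/2$. For
$x=(l+1)/2$ it gives a distinguished triangle
\begin{equation}\label{E:jac}
L_lJ_x\pi\to J_xL_l\pi\to L_{l+2}\pi\to L_lJ_x\pi[1].
\end{equation}
If $\pi$ is tempered and $l\ge-1$, all exponents in (i) are $\ge0$. So
$L_l\pi$ has tempered homology, which is the last assertion of Theorem
\ref{T:main}. If $l\ge0$, the pieces with $b>0$ have positive exponents, and
hence
\begin{equation}\label{E:weak}
r_t^0L_l\pi=(1\otimes L_l)\,r_t^0\pi\qquad(\pi\text{ tempered},\ l\ge0).
\end{equation}
In particular, if $\pi$ is discrete and $l\geq 0$, all factors of $L_l\pi$ are
discrete. By (B), a complex whose factors are discrete is the direct sum of its
shifted factors.

\vskip 5pt
\noindent{\bf \underline{Doubling}.}
Let $\mathbb W$ be a split $-\epsilon$-Hermitian space of dimension $2N$. Let
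$I(s)$ be the representation of $G(\mathbb W)$ induced from the character
$\chi_V\nu^s$ of the Siegel parabolic subgroup. For $U$ in $\cV$ or $\cV'$, let
$R(U)$ be the space of $H(U)$-coinvariants of
$\omega_{U,\mathbb W}=C_c^\infty(U^N)$. Let $s\ge0$, and suppose that $U\in\cV$
and $U'\in\cV'$ have dimensions $N+\epsilon_0-2s$ and $N+\epsilon_0+2s$. By the
work of Kudla--Rallis, Kudla--Sweet and Yamana, there is an exact sequence
\begin{equation}\label{E:dps}
0\to R(U')\to I(s)\to R(U)\to0,
\end{equation}
which splits if $s=0$; see \cite[\S 5.1]{sz} and \cite[\S 7]{gi}. A space which
does not exist contributes $0$.

Now let $\mathbb W=W_1\oplus W^-$, where $W_1$ and $W$ are members of $\cW$
whose dimensions differ by $2r\geq 0$. By \cite{kr05} (see
\cite[Lemma 2.2]{gt1}), the restriction of $I(s)$ to $G(W_1)\times G(W)$ has a
filtration with pieces $R_0,R_1,\dots$, where $R_0$ is the subobject. Up to the
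splitting characters, $R_t$ is parabolically induced from the tensor product of
\begin{enumerate}[$\bullet$]
\item the character $\nu^{s+t/2}$ of $\GL_{t+r}$ in the larger group,
\item a character of $\GL_t$ in the smaller group, equal to $\nu^{s+t/2}$ if $r=0$,
\item the regular representation of the common classical factor.
\end{enumerate}

\begin{lemma}\label{L:double}
Let $\pi$ be tempered of finite length on $G(W)$, and let $a\ge b$ be levels.
There is a distinguished triangle
\[ L_a^{\cW}L_b^{\cV'}\pi\to K_{a,b}\pi\to L_b^{\cW}L_a^{\cV}\pi
\to L_a^{\cW}L_b^{\cV'}\pi[1] \]
with the following properties.
\begin{enumerate}[(i)]
\item If $a+b<0$, then $K_{a,b}\pi\equiv0$. If $a+b=0$, then $K_{a,b}\pi=\pi$.
\item If $a+b>0$ and $a>b$, then $K_{a,b}\pi=0$.
\item If $a=b=l\geq 1$, the triangle splits. The homology of
$K\pi:=K_{l,l}\pi$ lies in degrees $l-1$ and $l$. Each factor $Y$ of $K\pi$ is
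such that $\St_l\otimes Y$ is a factor of $r_l^0\pi$. For every irreducible
tempered $Y$,
\begin{align*}
\Hom(H_{l-1}K\pi,Y)&=\Hom(\pi,\St_l\rtimes Y),\\
\Hom(Y,H_lK\pi)&=\Hom(\St_l\rtimes Y,\pi).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $H_i(H(U),C_c^\infty(U^N))=0$ for $i>0$. Stratify
$U^N=\Hom(E^N,U)$ by rank. On each stratum, consider the map which sends a point
to its kernel and its Gram matrix. By Witt's theorem, the nonempty fibers are
single orbits. Homology commutes with taking stalks over the base, so it
suffices to treat one orbit. Its stabilizer is unimodular, and is an extension
of some $H(U_0)$ by a unipotent group. By Shapiro's lemma, the homology in
question is $H_i(H(U_0),\CC)$. This vanishes for $i>0$ by (C), or by
compactness. In the remaining case of the split $\OO_2$, it vanishes because a
reflection acts by $-1$ on $H_1(F^\times,\CC)$.

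Let $W_1\in\cW$ have dimension $n-a-b$. The two MVW involutions together carry
$\omega$ to its complex conjugate $\bar\omega$. Moreover
$\omega_{U,W_1}\otimes\bar\omega_{U,W}$ is the restriction of
$\omega_{U,\mathbb W}$, twisted by $\chi_V^{-1}\circ\det$ on $G(W)$. This twist
cancels the one in $R_t$, and we suppress it. So the composite of the lifts from
$W$ to $U$ and from $U$ to $W_1$ sends $\pi$ to
$R(U)\otimes^{\mathbb L}_{G(W)}\pi$. The triangle now comes from \eqref{E:dps},
with
\[ s=(a-b)/4,\qquad K_{a,b}\pi=I(s)\otimes^{\mathbb L}_{G(W)}\pi. \]

If $a+b<0$, then $W_1$ is the larger space. Each $R_t$ then contributes a
properly induced complex, so $K_{a,b}\pi\equiv0$.

Let $a+b=2r\ge0$. If $t+r>0$, the contribution of $R_t$ is induced from
$H_*(\GL_{t+r},\nu^{s+t/2}\otimes r_{t+r}\pi)$. Since $\pi$ is tempered, the
action of the center forces this to vanish unless $s=t=0$. This proves (i) and
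(ii), and shows that $K\pi=H_*(\GL_l,r_l^0\pi)$.

Tempered representations of $\GL_l$ are determined by their cuspidal support. So
only the summand of $r_l^0\pi$ with factors $\St_l\otimes Y$ contributes to this
homology. On $\GL_l^1=\ker\nu$, the representation $\St_l$ is irreducible, has no
self-extensions, and has homology $\CC[l-1]$; here we use (B) and (C) for
$\mathrm{SL}_l$. The summand is therefore $\St_l\otimes M$, where $M$ is a
representation of $\ZZ\times G(W_1)$ and $\ZZ=\GL_l/\GL_l^1$. Thus
$H_{l-1}K\pi=M_{\ZZ}$ and $H_lK\pi=M^{\ZZ}$, and there is no other homology. The
two adjunctions for parabolic induction give (iii).
\end{proof}

Take $(a,b)=(l,-l)$ with $l\ge0$, and pair the triangle with a discrete series
$\pi$. By \eqref{E:adj} and (B), we obtain
\begin{equation}\label{E:norm}
\langle L_{-l}^{\cV'}\pi,L_{-l}^{\cV'}\pi\rangle
+\langle L_l^{\cV}\pi,L_l^{\cV}\pi\rangle=1.
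\end{equation}

\begin{theorem}\label{T:up}
If $l\le0$ and $\pi$ is irreducible and tempered, then $L_l\pi$ is zero or an
irreducible representation in degree $0$.
\end{theorem}

\begin{proof}
We have seen that $L_l\pi$ lies in degree $0$ for $l\ll0$. For any $l\le0$, the
number $x=(l-1)/2$ is negative, so $J_x\pi=0$. Then \eqref{E:jac} gives
$L_l\pi=J_xL_{l-2}\pi$. By induction, $X=L_l\pi$ lies in degree $0$.

Since $\pi$ is unitary, $X\otimes\bar X$ is a quotient of
$(\omega\otimes\bar\omega)_{G(W)}$. By \eqref{E:dps} for $H(V\oplus V^-)$, it is
a quotient of $I(-l/2)$. Suppose that $R_0=C_c^\infty(H(V))$ does not surject
onto $X\otimes\bar X$. Then some $R_t$ with $t>0$ has a quotient
$\sigma\otimes\sigma'$, where $\sigma$ is a factor of $X$. By second adjointness,
the character $\nu^{(l-t)/2}$ of $\GL_t$ occurs in $r_t\sigma$. So $J_yX\ne0$ for
$y=(l+1)/2-t<0$. But $J_yX=L_lJ_y\pi=0$, a contradiction.

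So we have a surjection from $C_c^\infty(H(V))$ onto $X\otimes\bar X$, which is
the space of smooth operators from $\bar X^\vee$ to $X$. By equivariance, it has
the form $f\mapsto X(f)\circ\phi$ for an $H(V)$-map $\phi:\bar X^\vee\to X$.
Surjectivity forces $\phi$ to be onto. If $X_1\subset X$ is a subrepresentation,
then every smooth operator maps $\phi^{-1}(X_1)$ into $X_1$. Hence $X_1$ is $0$
or $X$.
\end{proof}

With Theorem \ref{T:known}(i), this proves Theorems \ref{T:main} and
\ref{T:structure} for $l\le0$. With \eqref{E:norm}, it also recovers the
dichotomy: a discrete series has a nonzero lift of level $0$ to exactly one of
the two towers, and this lift is a discrete series.

\section{\bf Proof of Theorems \ref{T:main} and \ref{T:structure}}

Let $l\ge1$. We call a discrete series \emph{$l$-free} if $L_l$ annihilates it on
both towers. The next proposition is the heart of the paper. Its proof uses only
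\S 2, and is deferred to \S 6.

\begin{prop}\label{P:ds}
Let $l\ge1$.
\begin{enumerate}[(a)]
\item Let $\xi$ be a discrete series which is not $l$-free. Then $L_l\xi$ is
nonzero on exactly one tower. There it equals $\sigma[d]$, where $\sigma$ is an
$l$-free discrete series and $0\le d\le l-1$. Moreover, $\St_l\rtimes\xi$ is
irreducible.
\item Let $\sigma$ be an $l$-free discrete series. On each of the two towers there
is exactly one discrete series $\xi$ such that $L_l\xi=\sigma[d]$ for some $d$.
On that tower, $L_{-l}\sigma\equiv\pm\xi$. The representation
$\St_l\rtimes\sigma$ has two summands, and their lifts of level $l$ to the tower
of $\xi$ are $\xi[l-1-d]$ and $\xi[l-d]$.
\item Let $\pi$ be irreducible and tempered, but not discrete. Suppose that a
discrete series $\xi$ is a factor of $L_l\pi$. Then $L_l\xi=\sigma[d]$ is nonzero
on the tower of $\pi$, and $\pi\subset\St_l\rtimes\sigma$.
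\end{enumerate}
\end{prop}

In particular, $\sigma$ is $l$-free if and only if $\St_l\rtimes\sigma$ is
reducible.

\begin{lemma}\label{L:hom}
Let $l\ge0$, and let $\pi_0,\sigma_0$ be discrete series with
$L_l\pi_0=\sigma_0[d]$. Let $\rho$ be an irreducible tempered representation of
$\GL_t$, and let $Z$ be a summand of $\rho\rtimes\pi_0$. Then
\[ \Hom(H_dL_lZ,\rho\rtimes\sigma_0)\cong\Hom(Z,\rho\rtimes\pi_0). \]
If $\delta\ne\St_l$ is a unitary discrete series, then $\delta\rtimes\pi_0$ is
reducible if and only if $\delta\rtimes\sigma_0$ is.
\end{lemma}

\begin{proof}
By \eqref{E:geom} and (B), we have $r_t^0Z=M\otimes\pi_0$ for a representation
$M$ of $\GL_t$. By \eqref{E:weak}, $r_t^0H_dL_lZ=M\otimes\sigma_0$. So both sides
equal $\Hom(M,\rho)$. For $Z=\delta\rtimes\pi_0$, Lemma \ref{L:kudla}(ii) gives
$H_dL_lZ=\delta\rtimes\sigma_0$. These two unitary representations thus have
endomorphism algebras of the same dimension.
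\end{proof}

Now let $l\geq 1$, and let $\pi$ be an irreducible summand of
$\St_l^k\times\tau\rtimes\pi_0$. Here $\pi_0$ is discrete, $\St_l^k$ is a product
of $k$ copies of $\St_l$, and $\tau$ is a product of unitary discrete series other
than $\St_l$.

Let $\sigma$ be a factor of $H_iL_l\pi$. Write $\sigma\subset\rho\rtimes\sigma_0$,
with $\sigma_0$ discrete and $\rho$ tempered on $\GL_t$. By \eqref{E:weak}, there
is a factor $\rho\otimes\pi'$ of $r_t^0\pi$ such that $\sigma_0$ is a factor of
$H_iL_l\pi'$. By \eqref{E:geom} and Proposition \ref{P:ds}, either $\pi'=\pi_0$ or
$\pi'\subset\St_l\rtimes\pi_0$. Accordingly, one of the following holds.
\begin{enumerate}[(I)]
\item $\pi_0$ is not $l$-free, $L_l\pi_0=\sigma_0[i]$, and
$\sigma\subset\St_l^k\times\tau\rtimes\sigma_0$.
\item $\pi_0$ is $l$-free, $k\ge1$,
$\sigma\subset\St_l^{k-1}\times\tau\rtimes\xi$, and $i\in\{e,e+1\}$. Here the
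discrete series $\xi$ on $\cV$ and the integer $e$ are determined by
$L_l^{\cW}\xi=\pi_0[l-1-e]$.
\end{enumerate}
In particular, $L_l\pi=0$ if $\mu(\pi)=0$.

The discrete series $\sigma_0$ is $l$-free in (I), and is not $l$-free in (II). So
$\sigma$ determines which case we are in. By Proposition \ref{P:ds}, it then
determines the representation $\St_l^k\times\tau\rtimes\pi_0$. It is therefore
enough to check Theorem \ref{T:main}(iii) among the summands of this one
representation.

\vskip 5pt
\noindent{\bf \underline{Case 1: $\mu(\pi)$ is odd}.}
By (I), $L_l\pi$ vanishes on the tower where $L_l\pi_0$ does. On the other tower,
write $L_l\pi_0=\sigma_0[d]$. Then $L_l\pi=X[d]$, and all factors of $X$ lie in
$\St_l^k\times\tau\rtimes\sigma_0$. By Lemma \ref{L:hom} and (A),
\[ \dim\Hom(X,\St_l^k\times\tau\rtimes\sigma_0)=1. \]
So $X$ is nonzero, and its maximal semisimple quotient is irreducible.

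Suppose that $k=0$. Then $L_l(\tau\rtimes\pi_0)=\tau\rtimes\sigma_0[d]$ is
semisimple and multiplicity free. Hence $X$ is irreducible, and it determines
$\pi$.

Suppose that $k\ge1$. By (A), $\pi=\St_l^k\rtimes\pi_1$ for a unique
$\pi_1\subset\tau\rtimes\pi_0$. Write $L_l\pi_1=\sigma_1[d]$. By \eqref{E:euler},
$X$ has the same factors as $\St_l^k\rtimes\sigma_1$. Since $\sigma_0$ is
$l$-free, (A) shows that there are exactly two factors and that they are
inequivalent. Either of them determines $\sigma_1$, and hence $\pi$.

\vskip 5pt
\noindent{\bf \underline{Case 2: $\mu(\pi)$ is even and positive}.}
Write $\St_l\rtimes\pi_0=\pi^+\oplus\pi^-$, where $L_l^{\cV}\pi^+=\xi[e]$ and
$L_l^{\cV}\pi^-=\xi[e+1]$.

Suppose that $k=1$. Then $\pi\subset\tau\rtimes\pi^\pm$ for one choice of sign,
where $\tau$ is a representation of $\GL_t$, say. Consider the summand of
$r_t^0\pi$ which has the cuspidal support of $\tau$ on $\GL_t$. It is nonzero, and
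by \eqref{E:geom} all its factors are $\tau\otimes\pi^\pm$ with that same sign.
Hence $L_l\pi\ne0$ by \eqref{E:weak}. On the other hand,
\[ L_l(\tau\times\St_l\rtimes\pi_0)=\tau\rtimes\xi[e]\ \oplus\ \tau\rtimes\xi[e+1]. \]
By (A) and Lemma \ref{L:hom}, the right side has the same length as
$\tau\times\St_l\rtimes\pi_0$. So each $L_l\pi$ has length one. As
$\tau\rtimes\xi$ is multiplicity free, the factor of $L_l\pi$ and its degree
together determine $\pi$.

For any $k\ge1$, (A) gives $\pi=\St_l^{k-1}\rtimes\pi_1$ for a unique
$\pi_1\subset\tau\times\St_l\rtimes\pi_0$. Write $L_l\pi_1=\sigma_1[d]$. By
\eqref{E:euler},
\begin{equation}\label{E:even}
[L_l\pi]=(-1)^d[\St_l^{k-1}\rtimes\sigma_1].
\end{equation}
The representation on the right is irreducible, because $\xi$ is not $l$-free. In
particular $L_l^{\cV}\pi\ne0$, and in the same way $L_l^{\cV'}\pi\ne0$.

It remains to show that only one degree occurs. Let $e'$ be the analogue of $e$
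for $\cV'$. By Case 1, $L_l^{\cW}$ sends every factor of $L_l^{\cV}\pi$ to a
nonzero representation in degree $l-1-e$. The same holds for $\cV'$ and $e'$.
Lemma \ref{L:double}(iii) therefore gives
\[ H_{l-1+u}K\pi=A_u\oplus A_u',\qquad u=0,1, \]
where $A_u\ne0$ exactly when $H_{e+u}L_l^{\cV}\pi\ne0$, and $A_u'\ne0$ exactly
when $H_{e'+u}L_l^{\cV'}\pi\ne0$.

By (A), there is exactly one irreducible tempered $Y$ with
$\pi\subset\St_l\rtimes Y$, and $\pi$ occurs there once. By Lemma
\ref{L:double}(iii) again, $H_{l-1}K\pi$ has irreducible cosocle and $H_lK\pi$ has
irreducible socle. So, for each $u$, exactly one of $A_u$ and $A_u'$ is nonzero.
Since both lifts of $\pi$ are nonzero, each lies in a single degree, and the pair
of degrees is
\begin{equation}\label{E:pair}
(e,\,e'+1)\quad\text{or}\quad(e+1,\,e').
\end{equation}
Now \eqref{E:even} shows that $L_l\pi=\St_l^{k-1}\rtimes\sigma_1[d]$. This
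determines $\sigma_1[d]$, and hence $\pi$.

Theorems \ref{T:main} and \ref{T:structure} are proved.

\section{\bf Proof of Theorem \ref{T:degree}}

Let $l\ge1$, let $\xi$ be a discrete series on $\cW$, and suppose that
$L_l^{\cV}\xi=\sigma[d]$. We first show that $d=h_l^{\cV}(\xi)$. Two lemmas are
needed.

\begin{lemma}\label{L:flip}
For $0\le j<l$ with $j\equiv l\pmod 2$, we have
$\eta_j^{\cW}(\sigma)=-\eta_j^{\cV}(\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:hom}, the two sides vanish together. We have
$L_{-l}^{\cW}\sigma\equiv\pm\xi$. So Lemma \ref{L:double}(i), applied to $\sigma$
with $(a,b)=(j,-l)$, gives
\[ L_j^{\cV}\xi\equiv\pm L_{-l}^{\cV}L_j^{\cW'}\sigma. \]
If $L_j^{\cW'}\sigma$ is nonzero, it is a shifted discrete series, which is
$l$-free by Lemma \ref{L:hom}. The right side is then $\not\equiv0$, by
Proposition \ref{P:ds}(b). Also, $L_j^{\cV}\xi$ is zero or a shifted discrete
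series. Hence $L_j^{\cV}\xi\ne0$ if and only if $L_j^{\cW'}\sigma\ne0$.
\end{proof}

\begin{lemma}\label{L:temp}
If $\xi$ is discrete and $x>0$ lies in $\frac12\ZZ$, then $J_x\xi$ is tempered.
\end{lemma}

\begin{proof}
Suppose not. By the Langlands classification, some $r_tJ_x\xi$ contains an
essentially square-integrable representation of $\GL_t$ of negative exponent.
Write its segment as $\{\rho\nu^v,\dots,\rho\nu^u\}$, with $\rho$ unitary, $v\le u$
and $u+v<0$. Then $r_{t+1}\xi$ contains an irreducible representation $\tau$ of
$\GL_{t+1}$ whose cuspidal support is this segment together with $\nu^x$.

Embed $\tau$ in a product of essentially square-integrable representations with
increasing exponents. By Casselman's criterion the first exponent is positive, so
all of them are. The segment which contains $\rho\nu^v$ must therefore reach some
$\rho\nu^w$ with $w>-v>u$. This forces $w=u+1$ and $\rho\nu^w=\nu^x$. Then $u+v$ is
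an integer strictly between $-1$ and $0$, which is absurd.
\end{proof}

We argue by induction on $l$, for all towers at once. If $l=1$, then $d=0$ by
Proposition \ref{P:ds}(a). Lifts of level $0$ also lie in degree $0=h_0$. So let
$l\ge2$, and put $j=l-2$ and $x=(l-1)/2$. The triangle \eqref{E:jac} reads
\begin{equation}\label{E:step}
L_jJ_x\xi\to J_xL_j\xi\to\sigma[d]\to L_jJ_x\xi[1].
\end{equation}

\noindent{\bf \underline{Case 1: $\eta_j^{\cV}(\xi)=1$}.}
By Lemma \ref{L:flip}, $L_j^{\cW}\sigma=0$ and $L_j^{\cW'}\sigma\ne0$. So $\sigma$
is not a factor of $L_j\pi$ for any tempered $\pi$ on $\cW$. This follows from
Proposition \ref{P:ds}(a) and (c) if $j>0$, and from \eqref{E:adj} and Theorem
\ref{T:up} if $j=0$. By Lemma \ref{L:temp} and \eqref{E:step}, we get
$H_dL_j\xi\ne0$. Thus $d=h_j^{\cV}(\xi)=h_l^{\cV}(\xi)$.

\vskip 5pt
\noindent{\bf \underline{Case 2: $\eta_j^{\cV}(\xi)=0$, or $j=0$ and
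$\eta_0^{\cV}(\xi)=-1$}.}
Here $L_j\xi=0$. By \eqref{E:step}, $\sigma$ is a factor of $H_{d-1}L_j\xi_1$ for
some factor $\xi_1$ of $J_x\xi$, and $\xi_1$ is tempered. If $j=0$, this gives
$d=1=h_2^{\cV}(\xi)$. If $j>0$, then $\sigma$ is $j$-free, so $\xi_1$ is discrete
by Proposition \ref{P:ds}(c). Applying Lemma \ref{L:flip} to $\xi$ and to $\xi_1$,
we see that they have the same $\eta_i^{\cV}$ for $i<j$. By induction,
\[ d=h_j^{\cV}(\xi_1)+1=h_j^{\cV}(\xi)+1=h_l^{\cV}(\xi). \]

\noindent{\bf \underline{Case 3: $j>0$ and $\eta_j^{\cV}(\xi)=-1$}.}
By induction and Lemma \ref{L:flip}, there are discrete series $\sigma'$ and
$\xi'$ with
\[ L_j^{\cV'}\xi=\sigma'[h],\qquad L_j^{\cW}\sigma=\xi'[h],\qquad
h=h_j^{\cV'}(\xi)=h_j^{\cW}(\sigma). \]
Lemma \ref{L:double}(ii) with $(a,b)=(l,j)$ gives
$\xi'[d+h]=L_l^{\cW}\sigma'[h+1]$. Thus $L_l^{\cW}\sigma'=\xi'[d-1]$. Since
$\sigma'$ is $j$-free, Case 2 applies to it and gives $d-1=h_j^{\cW}(\sigma')+1$.
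By Lemma \ref{L:flip}, $\eta_i^{\cW}(\sigma')=-\eta_i^{\cV'}(\xi)=\eta_i^{\cV}(\xi)$
for $i<j$. Hence $d=h_j^{\cV}(\xi)+2=h_l^{\cV}(\xi)$.

\vskip 5pt
This proves the theorem for discrete series. By (I) of \S 3, it follows whenever
$\mu(\pi)$ is odd. If $\mu(\pi)$ is even, then in the notation of (II), Lemma
\ref{L:flip} gives
\[ e=l-1-h_l^{\cW}(\xi)=h_l^{\cV}(\pi_0). \]
Likewise $e'=h_l^{\cV'}(\pi_0)$, so $e+e'=l-1$. The theorem now follows from
\eqref{E:pair}.

\section{\bf Proof of Theorem \ref{T:false}}

In this section $\cW$ is the symplectic tower and $\cV$ is the tower of split even
orthogonal spaces.

\vskip 5pt
\noindent{\bf \underline{Failure of (iii)}.}
Take $G(W)=\Sp_4$ and $V=0$, so that $\omega=\CC$. By (C), the two generalized
Steinberg representations with $|S|=1$ both have $\Theta_1=\CC$.

\vskip 5pt
\noindent{\bf \underline{Failure of (i)}.}
Let $\St$ be the Steinberg representation of $\Sp_4$. By (C),
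$L_5^{\cV}\St=\CC[2]$. Let $\pi=L_{-5}^{\cV'}\St$, a representation of a nonsplit
$\OO_{10}$. Lemma \ref{L:double}(i) gives a distinguished triangle
\[ L_5\pi\to\St\to{\bf 1}[2]\to L_5\pi[1]. \]
So $\pi$ is nonzero, and it is irreducible by Theorem \ref{T:up}. Its lifts to
$\Sp_4$ are $\Theta_0(\pi)=\St$ and $\Theta_1(\pi)={\bf 1}$.

\vskip 5pt
\noindent{\bf \underline{Failure of (ii)}.}
Take $G(W)=\Sp_{16}$ and $\dim V=6$, so that $l=11$. We call $(x_1,\dots,x_k)$ a
\emph{word} of a representation if $\nu^{x_1}\otimes\cdots\otimes\nu^{x_k}$ occurs
in its minimal Jacquet module. We write $J_{xyz}=J_zJ_yJ_x$, and similarly for
other lengths and for general linear groups. In Zelevinsky's notation \cite{z},
put
\begin{align*}
\tau&=Z([4,5]+[3]+[2,4]+[1,2]),\\
\lambda&=Z([4,5]+[2,4]+[1,2]),\qquad v=Z([5]+[3,4]+[1,2]).
\end{align*}
The representation $\tau$ of $\GL_8$ is the one which Leclerc \cite{le} used for a
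different counterexample.

The representations $\lambda$ and $v$ are ladders. By \cite{kl}, the words of a
ladder are the shuffles of its segments, each read increasingly, in which $x+1$ in
one segment precedes $x$ in the next. The representation $\tau$ embeds in both
\[ Z([4,5]+[3])\times Z([2,4]+[1,2])\quad\text{and}\quad
Z([4,5]+[2,4])\times Z([3]+[1,2]). \]
So no word of $\tau$ begins or ends with $3$. By the geometric lemma,
\begin{equation}\label{E:no3}
J_3(\tau\rtimes1)=J_{-3}(\tau\rtimes1)=0.
\end{equation}

Next, $\tau$ is a factor of $\nu^3\times\lambda$. In each word of $\lambda$, the
letter $3$ is preceded by both a $2$ and a $4$, and
$J_{24}\lambda=J_{42}\lambda=v$. Hence $J_{233}\tau=J_{433}\tau=0$, and each of
$J_{234}\tau$ and $J_{432}\tau$ is $0$ or $v$. By its definition, $\tau$ has the
word $(4,5,3,2,3,4,1,2)$, in which $5$ can be moved past $3$ and $2$. So
$J_{432}\tau=v$, and $J_{432}(\tau\rtimes1)=v\rtimes1$. By (C),
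\[ H_*(\Sp_{10},v\rtimes1)=H_*(\GL_5,v\nu^{-3})\ne0. \]
We may therefore choose a factor $\pi$ of $\tau\rtimes1$ and a degree $i$ with
$H_i(\Sp_{10},J_{432}\pi)\ne0$.

We claim that $J_{234}\pi\cong J_{432}\pi$. For $c=2$ or $4$, the identity
$2J_{3c3}=J_{33c}+J_{c33}$ holds on Grothendieck groups. Indeed, the two
irreducible representations of $\GL_3$ with this cuspidal support have words
$2(3,3,c)+(3,c,3)$ and $2(c,3,3)+(3,c,3)$. Since $J_{233}\pi=J_{433}\pi=0$, we get
\[ 2[J_3J_{234}\pi]=[J_{2433}\pi]=[J_{4233}\pi]=2[J_3J_{432}\pi]. \]
Both $J_{234}\pi$ and $J_{432}\pi$ are subquotients of $v\rtimes1$. The latter has
exactly two factors. They are generalized Steinberg representations, distinguished
by whether their words contain $1$ or $-1$. Neither is killed by $J_3$, as the
words $(3,1,2,5,4)$ and $(3,-4,-5,-2,-1)$ show. So the two subquotients have the
same factors, and the claim follows.

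Let $X=\Theta_i(\pi)$. The functor $L_{11}$ commutes with $J_x$ for $x\ne6$. Hence
$J_{234}X$ and $J_{432}X$ are nonzero, while $J_{\pm3}X=0$ by \eqref{E:no3}. The
set of words of a representation of $\OO_6$ is stable under two moves: changing
the sign of the last letter, and exchanging adjacent letters which differ by more
than $1$. A word $(2,4,3)$ or $(4,2,3)$ of $X$ would thus give one beginning with
$-3$.

It follows that the summand of $r_3X$ with cuspidal support
$\{\nu^2,\nu^3,\nu^4\}$ has only the factors $Z([2,4])$ and $\St_3\nu^3$, and that
both occur. By (C), there is no $\Ext^1$ between these two, so both are quotients
of $r_3X$. Therefore $X$ has nonzero maps to $Z([2,4])\rtimes1$ and to
$\St_3\nu^3\rtimes1$. Each of these representations has eight words, all of
multiplicity one and connected by the two moves. So both are irreducible. They are
inequivalent, since only the first has the word $(2,3,4)$. Hence $\theta_i(\pi)$
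is reducible.

\section{\bf Proof of Proposition \ref{P:ds}}

For $\pi$ tempered of finite length and $\sigma$ discrete, put
\[ P_{\pi,\sigma}(q)=\sum_i[H_iL_l\pi:\sigma]\,q^i. \]
By (B), the coefficient of $q^i$ is the dimension of $\Ext^i(L_l\pi,\sigma)$, and
also that of $\Ext^{-i}(\sigma,L_l\pi)$. By \eqref{E:adj},
\begin{equation}\label{E:minus}
\langle L_{-l}\sigma,\pi\rangle=P_{\pi,\sigma}(-1).
\end{equation}

\noindent{\bf \underline{Step 1: a reciprocity law}.}
Let $\delta$ be a unitary discrete series, let $\pi$ be irreducible and tempered,
and let $\xi$ be discrete. We claim that $P_{\delta\rtimes\pi,\xi}=0$ unless
$\delta=\St_l$ and $\pi$ is discrete, and that in this case
\begin{equation}\label{E:recip}
P_{\St_l\rtimes\pi,\xi}(q)=(q^{l-1}+q^l)\,P_{\xi,\pi}(q^{-1}).
\end{equation}

Apply $\Ext^*(\xi,-)$ to the filtration of Lemma \ref{L:kudla}(ii). Except when
$\delta=\St_l$ and $b=l$, each piece is properly induced with exponent $\le0$. Such
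a piece contributes nothing, by Frobenius reciprocity and Casselman's criterion.
The remaining piece is $L_{-l}\pi[l-1]\oplus L_{-l}\pi[l]$. By Theorem \ref{T:up},
$L_{-l}\pi$ is zero or irreducible. Hence
\[ \Ext^i(\xi,L_{-l}\pi)\cong\Ext^i(L_{-l}\pi,\xi)=\Ext^i(L_l\xi,\pi). \]
The factors of $L_l\xi$ are discrete, so the last space has dimension
$[H_iL_l\xi:\pi]$. This proves the claim. Part (c) of the proposition follows from
the claim and part (a).

\vskip 5pt
From now on, $\sigma$ is a discrete series on $\cV$, and $\Pi=\St_l\rtimes\sigma$.
By \eqref{E:geom}, $r_l^0\Pi$ has two factors, both equal to $\St_l\otimes\sigma$,
and $r_t^0\Pi=0$ for the other $t\geq 1$. By Lemma \ref{L:double}(iii) and (B),
\begin{equation}\label{E:twice}
L_l^{\cV}L_l^{\cW}\Pi\ \oplus\ L_l^{\cV}L_l^{\cW'}\Pi
=(\sigma[l-1]\oplus\sigma[l])^{\oplus c},\qquad c=\dim\End(\Pi)\le2.
\end{equation}

\noindent{\bf \underline{Step 2: the lift of a discrete series has length at most one}.}
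Let $\xi$ be a discrete series on $\cW$, and suppose that $p=P_{\xi,\sigma}(1)>0$.
Since $r_l^0\xi=0$, Lemma \ref{L:double}(iii) gives $L_l^{\cW}L_l^{\cV}\xi=0$. A
shift of $\sigma$ is a summand of $L_l^{\cV}\xi$, so $L_l^{\cW}\sigma=0$.

By \eqref{E:weak}, all factors of $L_l^{\cW}\Pi$ are then discrete, so this complex
is the sum of its shifted factors. By \eqref{E:recip}, exactly $2p$ of them are
equal to $\xi$. Now \eqref{E:twice} shows that $L_l^{\cV}\xi$ has no factor other
than $\sigma$, and that $2p^2\le4$. Thus $L_l^{\cV}\xi=\sigma[d]$ for some $d$.
Since \eqref{E:recip} is a polynomial in $q$, we have $d\le l-1$.

\vskip 5pt
\noindent{\bf \underline{Step 3: the image}.}
Suppose that $L_l^{\cW}\sigma=0$. By Step 1, $P_{\pi,\sigma}=0$ for every
irreducible tempered $\pi$ on $\cW$ which is not discrete. By \eqref{E:minus} and
(B),
\[ L_{-l}^{\cW}\sigma\equiv\sum_{\xi\text{ discrete}}P_{\xi,\sigma}(-1)\,\xi. \]
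The sum is finite, because each $\xi$ in it has the cuspidal support of
$L_{-l}^{\cW}\sigma$. In view of Step 2, the identity \eqref{E:norm} for $\sigma$
becomes
\[ \#\{\xi\text{ on }\cW:\ P_{\xi,\sigma}\ne0\}=
\begin{cases}1&\text{if }L_l^{\cW'}\sigma=0,\\0&\text{otherwise.}\end{cases} \]
Hence the representation $\sigma$ of Step 2 is $l$-free. Conversely, an $l$-free
$\sigma$ comes from exactly one $\xi$ on each tower, and $L_{-l}\sigma\equiv\pm\xi$.

\vskip 5pt
\noindent{\bf \underline{Step 4: the summands of $\Pi$}.}
Let $\sigma$ be $l$-free. Let $\xi$ on $\cW$ and $\xi'$ on $\cW'$ be the discrete
series with $L_l^{\cV}\xi=\sigma[d]$ and $L_l^{\cV}\xi'=\sigma[d']$. By
\eqref{E:weak} and \eqref{E:recip},
\[ L_l^{\cW}\Pi=\xi[l-1-d]\oplus\xi[l-d],\qquad
L_l^{\cW'}\Pi=\xi'[l-1-d']\oplus\xi'[l-d']. \]
So $c=2$ in \eqref{E:twice}. Thus $\Pi=\pi^+\oplus\pi^-$ with
$\pi^+\not\cong\pi^-$, and $r_l^0\pi^\pm=\St_l\otimes\sigma$. We claim that
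\begin{equation}\label{E:ext}
\Ext^1(\pi^+,\pi^-)\cong\Ext^1(\pi^-,\pi^+)\ne0.
\end{equation}

To see this, consider the deformation $\Pi_s=\St_l\nu^s\rtimes\sigma$ over
$\CC[s]/(s^2)$. If \eqref{E:ext} failed, $\Pi_s$ would be the direct sum of a part
with factors $\pi^+$ and a part with factors $\pi^-$. The projection to the first
part would commute with $s$. By Frobenius reciprocity, it corresponds to a map
$f:r_l^0\Pi_s\to\St_l\nu^s\otimes\sigma$. The geometric lemma gives
\[ 0\to\St_l\nu^{-s}\otimes\sigma\to r_l^0\Pi_s\to\St_l\nu^s\otimes\sigma\to0. \]
Comparing the actions of the center of $\GL_l$, we see that $sf=0$ on the
subobject. So $f$ vanishes there modulo $s$. The projection is then scalar modulo
$s$, which is absurd. This proves \eqref{E:ext}.

By Lemma \ref{L:double}(iii), $K\pi^\pm$ has length two. So, for each sign, the
lengths of $L_l^{\cW}\pi^\pm$ and $L_l^{\cW'}\pi^\pm$ add up to two. Suppose that
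these four lengths are not all equal to one. After relabeling, we then have
$L_l^{\cW}\pi^-=0$ and $L_l^{\cW'}\pi^+=0$. Any extension $Z$ of $\pi^+$ by $\pi^-$
now has the same two lifts as $\Pi$. Hence $H_{l-1}KZ=\sigma^{\oplus2}$, and Lemma
\ref{L:double}(iii) gives $\dim\Hom(Z,\Pi)=2$. So $Z$ splits, contrary to
\eqref{E:ext}. This proves (b).

\vskip 5pt
\noindent{\bf \underline{Step 5: only one tower}.}
Let $\xi$ be a discrete series on $\cW$ with $L_l^{\cV}\xi=\sigma[d]$, and keep the
notation of Step 4. For irreducible tempered $\pi$, we have
\[ \Ext^*(\pi,\Pi)=\Ext^*(r_l^0\pi,\St_l\otimes\sigma). \]
By \eqref{E:geom} and (B), this vanishes unless $\pi=\pi^\pm$. For $\pi=\pi^\pm$, it
has dimension one in degrees $0$ and $1$, and is zero in all other degrees. With
\eqref{E:ext}, it follows that
\[ \langle\pi^+,\pi^+\rangle=1,\qquad\langle\pi^+,\pi^-\rangle=-1, \]
and that $\pi^+$ is orthogonal to all other irreducible tempered representations.

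On the other hand, $\xi$ is not $l$-free. By Steps 1 and 3, $P_{\pi,\xi}=0$ for all
irreducible tempered $\pi\ne\pi^\pm$ on $\cV$. By Step 4, the two numbers
$P_{\pi^\pm,\xi}(-1)$ are $1$ and $-1$ in some order. So
$L_{-l}^{\cV}\xi\equiv\pm\pi^+$ by \eqref{E:minus}. Now \eqref{E:norm}, with $\cV$
and $\cV'$ exchanged, gives $\langle L_l^{\cV'}\xi,L_l^{\cV'}\xi\rangle=0$. By
Step 2, $L_l^{\cV'}\xi=0$.

\vskip 5pt
\noindent{\bf \underline{Step 6: irreducibility of $\St_l\rtimes\xi$}.}
Keep $\xi$ as in Step 5, and put $\Xi=\St_l\rtimes\xi$. By Step 3, $\xi$ is not a
factor of the level $l$ lift of any discrete series. By \eqref{E:recip}, neither
$L_l^{\cV}\Xi$ nor $L_l^{\cV'}\Xi$ has a discrete factor. Then \eqref{E:weak} and
Step 5 show that $L_l^{\cV'}\Xi=0$. They also show that $L_l^{\cV}\Xi$ has exactly
two factors, each equal to $\pi^+$ or $\pi^-$. By Step 4, the complex
$L_l^{\cW}L_l^{\cV}\Xi$ has length at most two. The analogue of \eqref{E:twice} for
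$\Xi$ gives $\dim\End(\Xi)=1$. Since $\Xi$ is unitary, it is irreducible.

This proves (a), and with it Proposition \ref{P:ds}.

\end{document}
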